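\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{xspace}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{framed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\nash}{{\sc NE}\xspace}
\newcommand{\ep}{{\sc eq-p}\xspace}
\newcommand{\absorb}{\textsc{absorb}}
\newcommand{\mst}{\operatorname{mst}}

\title{Shortening Suffices: A Simple Proof of the Logarithmic Bound\\ for Online Broadcast Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Nash equilibria of a broadcast game can differ in cost by a factor
linear in the number $n$ of vertices, so it matters which of them the agents
reach. Chawla, Naor, Panigrahi, Singh, and Umboh showed that a central
authority that schedules improving moves after each batch of arrivals and
departures can keep the equilibrium within a factor $O(\log n)$ of the
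minimum spanning tree. Their proof charges edges to a family of dual
solutions and follows the charges through four classes of states.

We give a short, self-contained proof of this theorem that uses one invariant
and one operation. The invariant says that two vertices cannot both have
parent edges much longer than the distance between them. The operation gives
a vertex its best parent and attaches to it every vertex with which it would
violate the invariant. Those vertices receive shorter edges than they had, so
the repair creates no further violation. The resulting schedule is online and
achieves the ratio $8H_n$, where $H_n$ is the $n$th harmonic number.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The prices of anarchy and stability measure the worst and the best Nash
equilibrium (\nash) of a game against the social optimum. When they are far
apart, neither predicts the outcome of play, and one has to ask which
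equilibria the agents can be led to. \emph{Broadcast games} are a standard
example. Agents located at the vertices of a graph choose paths to a common
root, and the users of an edge split its cost evenly. On $n$ vertices the
price of anarchy can be $\Omega(n)$~\cite{ADKTWR}, while the price of
stability is constant~\cite{BFM}.

Chawla, Naor, Panigrahi, Singh, and Umboh~\cite{CNPSU} studied these games
with a changing population. An adversary adds and removes agents in batches,
and each newcomer takes a best response path. In
\emph{equilibrium-preserving} (\ep) dynamics, a central authority restores
equilibrium after every batch. It may choose who moves and where, but each
move must strictly benefit the agent who makes it. The main theorem
of~\cite{CNPSU} says that this power is enough to stay within a logarithmic
factor of the minimum spanning tree.

\medskip
\noindent
{\bf Our Results.}
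We give a simpler proof of that theorem, with an explicit constant. Write
$H_n=1+1/2+\dots+1/n$.

\begin{theorem}[cf.\ {\cite[Theorem 2]{CNPSU}}]
\label{thm:ep}
There is a deterministic online rule for scheduling improving moves with the
following guarantee. In every broadcast game, after every batch of arrivals
and departures, the system converges to an \nash of cost at most
$8H_n=O(\log n)$ times that of the minimum spanning tree on the $n$ vertices
revealed so far.
\end{theorem}

The model is that of~\cite{CNPSU}: batches are adversarial and of any size,
the metric is revealed online, and every move is made by a single agent. Our
scheduling rule differs from theirs, and the proof uses none of their lemmas.
They also prove a polynomial lower bound for dynamics that do not restore
equilibrium between batches. That is a separate result, which we do not
revisit.

\subsection{Our Techniques}

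The proof in~\cite{CNPSU} partitions the vertices at every distance scale and
charges each tree edge to a cell at the scale of its length. When a cell is
charged twice, one of the two vertices responsible moves. Its new edge may
overcharge a cell at another scale, which calls for another move, and so on.
Controlling these cascades in the presence of many simultaneous arrivals takes
four classes of states, a rule with six cases, and a proof that the classes are
closed under the rule. The partitions must also be built online.

We choose an invariant for which there is no cascade. Let $c$ be the metric
and $\ell(v)$ the length of the parent edge of $v$. We require
\[
   \min\{\ell(u),\ell(v)\}\le 4\,c(u,v)
   \qquad\text{for all distinct tree vertices } u,v.
\]
This bounds the cost of the tree by a standard packing argument. Unlike the
condition that each cell is charged once, it \emph{cannot be broken by
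shortening a parent edge}.

Suppose now that $u$ switches to its best parent, over an edge of length $L$,
and that a pair $u,v$ violates the invariant as a result. We make $u$ the
parent of every such $v$. This repairs the pair and shortens the edge of $v$,
so nothing else needs repair. The agents routed through $v$ gain from the
change. Indeed, $u$ preferred paying $L$ to connecting to $v$, which is less
than $L/4$ away, and they can share the new edge for at most $L/2$.

The same operation handles a batch of arrivals. The newcomers enter as leaves,
and we bring them under the invariant one at a time, using none of them as a
parent before its turn. Departures only delete vertices and need no argument.

\subsection{Related Work}

Network design games with fair cost sharing are due to Anshelevich {\em et
al.}~\cite{ADKTWR}. Chekuri {\em et al.}~\cite{CCLNO} and Charikar {\em et
al.}~\cite{CKMNS} analyzed dynamics in which all arrivals precede all moves.
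The closest work to ours is~\cite{CNPSU}, and we know of no other proof of its
upper bound. Our comparisons and statement numbers refer to its 2016 arXiv
version. From it we take the model, the idea of making each vertex responsible
for its parent edge, and the two facts collected in Lemma~\ref{lem:stable},
which we prove by one telescoping sum.

The idea that an agent who opens a long edge attracts her neighbors, since they
pay at most half for it, goes back to Fiat {\em et al.}~\cite{FKLOS}. It
underlies the later price of stability bounds of Lee and Ligett~\cite{LL} and
Bil\`o {\em et al.}~\cite{BFM}. Freeman {\em et al.}~\cite{FHP} describe it as
\emph{absorption}, a name we keep, and~\cite{CNPSU} applies it to one pair of
vertices at a time. In the price of stability proofs, absorbed agents travel
along an optimal tree that is known in advance and already paid for. No such
tree is available online. Our observation is that direct edges can be used
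instead, and that under the invariant above they need no separate accounting.

The packing bound in Lemma~\ref{lem:cost} is, up to constants, a lemma of
Rosenkrantz, Stearns, and Lewis~\cite{RSL}. We prove it by bounding the $k$th
longest edge, as in the analysis of greedy online Steiner trees by Alon and
Azar~\cite{AA}.

\section{Model and \ep Dynamics}
\label{sec:model}

The game is played on a complete graph with root $r$ and nonnegative edge costs
$c_e=c(u,v)$ that satisfy the triangle inequality. Each vertex other than $r$
has one agent. As in~\cite{CNPSU}, agents at a common location are represented
by vertices at distance zero. A \emph{routing} assigns to each active agent a
path from her vertex to $r$. If $N_e$ agents use the edge $e$, each of them
pays $c_e/N_e$ for it. An \emph{improving move} is a change of path by one
agent that strictly lowers her total payment, and an \nash is a routing with
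no improving move. An improving move lowers Rosenthal's potential
$\sum_e c_eH_{N_e}$ by the amount that the mover saves~\cite{Ros}. Hence every
sequence of improving moves is finite.

Time is divided into \emph{epochs}. In each epoch a set of new vertices is
revealed and their agents arrive, a set of agents departs, and then the
authority schedules improving moves. Either set may be empty. Each newcomer
takes a \emph{best response} to the routing left by the previous epoch. As
in~\cite{CNPSU}, this is a cheapest path for her and, among those, one with
the fewest unused edges. The vertex of a departed agent stays in the graph and
may still carry other agents.

A \emph{routing tree} is a tree $T$ rooted at $r$ such that every active agent
uses her path in $T$ and every edge of $T$ is used. Its cost $c(T)$ is the sum
of its edge costs. For $v\in T$, let $p_v$ be the tree path from $v$ to $r$,
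and let $\ell(v)$ be the cost of its first edge, with $\ell(r)=0$. The root is
never counted as a leaf. The parent edge of a leaf has exactly one user.

For $u,x\in T$, define
\[
   s(u,x)=\sum_{e\in p_u\setminus p_x}\frac{c_e}{N_e}
         -\sum_{e\in p_x\setminus p_u}\frac{c_e}{N_e+1}.
\]
This is what an agent saves by trading $p_u$ for $p_x$, before she pays to get
from $u$ to $x$. We call $u$ \emph{unstable} if $s(u,x)>c(u,x)$ for some
$x\in T$. Directly from the definition,
\begin{equation}
\label{eq:basic}
   s(u,x)\le 0\ \text{ if $u$ lies on $p_x$},
   \qquad
   s(u,x)=\frac{c(u,x)}{N_{(u,x)}}\ \text{ if $x$ is the parent of $u$}.
\end{equation}
Call $w$ a \emph{price function} if $c_e/(N_e+1)\le w_e\le c_e/N_e$ on the
edges of $T$ and $w_e=c_e$ on all other edges. Taking the upper value on $p_u$
and the lower value on the rest of $T$ shows that
\begin{equation}
\label{eq:max}
   s(u,x)=\max_w\,\bigl(w(p_u)-w(p_x)\bigr),
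\end{equation}
where $w$ ranges over price functions. In particular, $s$ obeys the triangle
inequality:
\begin{equation}
\label{eq:triangle}
   s(u,x)\le s(u,v)+s(v,x).
\end{equation}
The next two lemmas have short proofs, given in Appendix~\ref{sec:defer}.

\begin{lemma}
\label{lem:stable}
A routing tree $T$ with no unstable vertex is an \nash. Moreover, a newcomer's
best response to $T$ is a single edge to some $y\in T$, followed by $p_y$.
\end{lemma}

\subsection{Conflicts and the Cost of a Tree}

Two distinct vertices $u,v\in T$ are in \emph{conflict} if
$\min\{\ell(u),\ell(v)\}>4\,c(u,v)$. We write $\mst(W)$ for the cost of a
minimum spanning tree on a vertex set $W$.

\begin{lemma}
\label{lem:cost}
If a routing tree $T$ has no conflict, then $c(T)\le 8H_{|W|}\mst(W)$ for
every set $W$ that contains the vertices of $T$.
\end{lemma}

\subsection{Selecting the Moves}

The authority marks each newly arrived vertex as \emph{waiting} until it has
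dealt with it. The mark is only bookkeeping: the agent at a waiting vertex is
counted in the loads $N_e$ and is rerouted whenever an ancestor is.

\begin{framed}
\noindent\textbf{\ep Dynamics.} Start with $T=\{r\}$. In each epoch:
\begin{enumerate}
\item\label{step:event} \textbf{Arrivals and departures.} Add the newcomers'
  paths to $T$ and mark their vertices as waiting. Remove the departing
  agents, and delete the part of $T$ that is no longer used.
\item\label{step:admit} \textbf{Admission.} While $T$ has a waiting vertex
  $u$, unmark $u$ and call $\absorb(u)$.
\item\label{step:stabilize} \textbf{Stabilization.} While $T$ has an unstable
  vertex $u$, call $\absorb(u)$.
\end{enumerate}

\noindent\textbf{Procedure $\absorb(u)$.}
\begin{enumerate}
\item[(i)] Choose a non-waiting $x\in T$ that maximizes $s(u,x)-c(u,x)$,
  preferring the parent of $u$ in case of a tie. Let $L=c(u,x)$.
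\item[(ii)] Let $B$ be the set of non-waiting $v\in T\setminus\{u\}$ with
  $\min\{L,\ell(v)\}>4\,c(u,v)$.
\item[(iii)] Make $x$ the parent of $u$, and make $u$ the parent of every
  $v\in B$. Delete the part of the tree that is no longer used.
\end{enumerate}
\end{framed}

The rule looks only at the current tree and the distances between its
vertices, so it is online. All choices left open may be made in any fixed
order.

\section{Analysis of the \ep Dynamics}
\label{sec:analysis}

We prove Theorem~\ref{thm:ep} by showing that the following holds after
Step~\ref{step:event} and after every call of \absorb.

\begin{quote}
\textbf{Invariant.} The routing is a routing tree, every waiting vertex is a
leaf, and no two non-waiting vertices are in conflict.
\end{quote}

\paragraph{The arrival or departure phase.}
Suppose that an epoch starts with a routing tree that has no waiting vertex,
no unstable vertex, and no conflict, as the first epoch does. By
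Lemma~\ref{lem:stable}, the newcomers attach to it as leaves. Departures delete
vertices but change the parent of no remaining vertex. So the invariant holds
after Step~\ref{step:event}.

\paragraph{Sequence of absorptions.}
It remains to show that the agents are willing to carry out \absorb\ and that
it preserves the invariant.

\begin{lemma}
\label{lem:absorb}
If the invariant holds before an iteration of Step~\ref{step:admit} or
Step~\ref{step:stabilize}, then it holds afterwards. The iteration can be
carried out by a sequence of improving moves, and in
Step~\ref{step:stabilize} this sequence is nonempty.
\end{lemma}

\begin{proof}
Throughout, $p_v$, $N_e$, $\ell$ and $s$ refer to the tree $T$ before the call
$\absorb(u)$. One of the following holds:
\begin{enumerate}
\item[(a)] $s(u,x)>L$;
\item[(b)] $u$ is a leaf and $x$ is already its parent.
\end{enumerate}
Indeed, in Step~\ref{step:stabilize} no vertex is waiting and $u$ is unstable,
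so (a) holds. In Step~\ref{step:admit}, $u$ is a leaf. Its parent is not
waiting and, by~\eqref{eq:basic}, has value $0$ in the maximization~(i). So
either the maximum is positive or the parent is chosen.

For $v\in B$, the choice of $x$ gives $s(u,x)-L\ge s(u,v)-c(u,v)$. Together
with~\eqref{eq:triangle} and $c(u,v)<L/4$, this yields
$s(v,x)\ge s(u,x)-s(u,v)\ge L-c(u,v)$, and hence
\begin{equation}
\label{eq:key}
   s(v,x)>L/2+c(u,v).
\end{equation}
In case~(a), inequality~\eqref{eq:key} also holds for $v=u$.

\medskip\noindent\emph{The invariant is preserved.}
Let $M=B\cup\{u\}$. No vertex of $M$ lies on $p_x$. This follows
from~\eqref{eq:basic} and~\eqref{eq:key}, except for $u$ in case~(b), where it
is clear. The new parents therefore define a tree $T'$. A path that avoids $M$
is unchanged. A path whose first vertex in $M$ is $v$ has its suffix $p_v$
replaced by
\[
   (v,u),\ (u,x),\ p_x,
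\]
with the first edge omitted if $v=u$. Only $u$ and $x$ can acquire children,
so waiting vertices remain leaves.

Each $v\in B$ now has a parent edge of length $c(u,v)<\ell(v)$. Thus no parent
edge gets longer, except possibly that of $u$, and no conflict arises between
two vertices other than $u$. A vertex $v\in B$ is not in conflict with $u$,
since its edge has length $c(u,v)$. No other non-waiting vertex is in conflict
with $u$, by the definition of $B$.

\medskip\noindent\emph{The moves are improving.}
Fix an agent $a$ whose path contains $u$. We pass from $T$ to $T'$ in three
stages.

\smallskip\noindent\textbf{Stage 1.}
In case~(a), agent $a$ replaces $p_u$ by $(u,x),p_x$ and saves at least
$s(u,x)-L>0$. In case~(b), she is already on that path and does not move.

\smallskip\noindent\textbf{Stage 2.}
The other agents whose paths meet $M$ move to their paths in $T'$, one at a
time, starting with those whose paths contain $u$. Consider such an agent $b$,
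and let $v$ be the first vertex of $M$ on her path. If $v=u$, then $u$ carries
two agents and we are in case~(a). So~\eqref{eq:key} applies to $v$. When $b$
moves:
\begin{itemize}
\item She pays at most $c(u,v)+L/2$ to get from $v$ to $x$, because $a$ is
  using $(u,x)$.
\item She pays at most $c_e/(N_e+1)$ for each $e\in p_x\setminus p_v$, because
  she is new to $e$ and no earlier mover has left an edge of $p_x$.
\item She was paying at least $c_e/N_e$ for each $e\in p_v\setminus p_x$,
  because $e$ has gained no user. To see this, note that outside $p_x$ the
  movers join only edges between $u$ and $B\cup\{x\}$. No child of $u$ is in
  $B\cup\{x\}$, since $\ell(y)>c(u,y)$ for $y\in B$ and $u$ is not on $p_x$.
  So $e$ could have gained a user only if it is the parent edge of $u$. In that
  case the path of $b$ contains $u$, and by our ordering all earlier movers
  were using $e$ to begin with.
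\end{itemize}
The move does not change what she pays for her remaining edges. She therefore
saves at least $s(v,x)-L/2-c(u,v)$, which is positive by~\eqref{eq:key}.

\smallskip\noindent\textbf{Stage 3.}
Let $v$ be the first vertex of $M$ on the original path of $a$. If $v=u$, she
is already on her path in $T'$. Otherwise $v\in B$, and she replaces her
subpath from $v$ to $u$ by the edge $(v,u)$. The old parent edge of $v$ is not
in $T'$, and everyone else is by now routed in $T'$. So she was paying its full
cost $\ell(v)>c(u,v)$, and this move is improving too.

\smallskip
Finally, Step~\ref{step:stabilize} always falls under case~(a), where Stage~1
makes a move.
\end{proof}

Our moves differ here from the tree-follow moves of~\cite{CNPSU}, in which an
entire subtree follows its root before anything else happens. A vertex
$v\in B$ may be a descendant of $u$. If its agents first followed $u$ along
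their old paths, they would already share $(u,x)$ and might gain nothing from
the edge $(v,u)$. This is why Stage~2 sends them directly to their final paths.

\begin{proof}[Proof of Theorem~\ref{thm:ep}]
We argue by induction on the epochs. Suppose that an epoch starts with no
waiting vertex, no unstable vertex, and no conflict. The invariant holds after
Step~\ref{step:event}. By Lemma~\ref{lem:absorb}, it holds after every later
iteration, and only improving moves are made. Step~\ref{step:admit} has at most
one iteration per newcomer. Step~\ref{step:stabilize} terminates because each
of its iterations makes an improving move. The epoch thus ends as it began,
with no waiting vertex, no unstable vertex, and no conflict. The final tree is
an \nash by Lemma~\ref{lem:stable}. Lemma~\ref{lem:cost}, applied to the set
$W$ of revealed vertices, bounds its cost by $8H_n\mst(W)$.
\end{proof}

\begin{thebibliography}{99}

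\bibitem{AA}
N.~Alon and Y.~Azar.
On-line Steiner trees in the Euclidean plane.
{\em Discrete \& Computational Geometry}, 10:113--121, 1993.

\bibitem{ADKTWR}
E.~Anshelevich, A.~Dasgupta, J.~Kleinberg, \'E.~Tardos, T.~Wexler, and
T.~Roughgarden.
The price of stability for network design with fair cost allocation.
{\em SIAM Journal on Computing}, 38(4):1602--1623, 2008.

\bibitem{BFM}
V.~Bil\`o, M.~Flammini, and L.~Moscardelli.
The price of stability for undirected broadcast network design with fair cost
allocation is constant.
In {\em FOCS}, 2013.

\bibitem{CKMNS}
M.~Charikar, H.~Karloff, C.~Mathieu, J.~Naor, and M.~Saks.
Online multicast with egalitarian cost sharing.
In {\em SPAA}, 2008.

\bibitem{CNPSU}
S.~Chawla, J.~Naor, D.~Panigrahi, M.~Singh, and S.~W. Umboh.
Timing matters: Online dynamics in broadcast games.
arXiv:1611.07745, 2016. Journal version in {\em ACM Transactions on Economics
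and Computation}, 9(2), 2021.

\bibitem{CCLNO}
C.~Chekuri, J.~Chuzhoy, L.~Lewin-Eytan, J.~Naor, and A.~Orda.
Non-cooperative multicast and facility location games.
{\em IEEE Journal on Selected Areas in Communications}, 25(6):1193--1206, 2007.

\bibitem{FKLOS}
A.~Fiat, H.~Kaplan, M.~Levy, S.~Olonetsky, and R.~Shabo.
On the price of stability for designing undirected networks with fair cost
allocations.
In {\em ICALP}, 2006.

\bibitem{FHP}
R.~Freeman, S.~Haney, and D.~Panigrahi.
On the price of stability of undirected multicast games.
arXiv:1610.06515, 2016.

\bibitem{LL}
E.~Lee and K.~Ligett.
Improved bounds on the price of stability in network cost sharing games.
In {\em EC}, 2013.

\bibitem{RSL}
D.~J. Rosenkrantz, R.~E. Stearns, and P.~M. Lewis~II.
An analysis of several heuristics for the traveling salesman problem.
{\em SIAM Journal on Computing}, 6:563--581, 1977.

\bibitem{Ros}
R.~W. Rosenthal.
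A class of games possessing pure-strategy Nash equilibria.
{\em International Journal of Game Theory}, 2:65--67, 1973.

\end{thebibliography}

\appendix

\section{Deferred Proofs}
\label{sec:defer}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Fix an agent, active or newly arriving, and let $w_e$ be what she would pay for
$e$ if it were on her path. Then $w$ is a price function. Take any path $q$
from a vertex $y\in T$ to $r$, and cut it at the vertices of $T$. A piece that
runs from $u$ to $x$ is either an edge of $T$, in which case its price is
$|w(p_u)-w(p_x)|$, or contains no edge of $T$, in which case its price is at
least
\[
   c(u,x)\ge s(u,x)\ge w(p_u)-w(p_x)
\]
by the stability of $u$ and~\eqref{eq:max}. Summing over the pieces gives
$w(q)\ge w(p_y)$. In particular, no active agent has an improving move.

Now let a cheapest path for a newcomer at $z$ first meet $T$ at $y$. Its price
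is at least $c(z,y)+w(p_y)$. So $(z,y),p_y$ is also a cheapest path, and it has
only one unused edge. By the tie-breaking rule, her best response has at most
one unused edge. Its first edge is unused because $z\notin T$, so the rest of
it is a path in $T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
List the vertices of $T$ other than $r$ so that
$\ell(v_1)\ge\ell(v_2)\ge\cdots$. By the triangle inequality,
$\ell(v_1)\le\mst(W)$. For $k\ge2$, the absence of conflicts means that
$v_1,\dots,v_k$ are pairwise at distance at least $\ell(v_k)/4$. Doubling a
minimum spanning tree of $W$ and shortcutting gives a closed tour of these $k$
vertices of length at most $2\mst(W)$. Hence $k\,\ell(v_k)/4\le2\mst(W)$.
Summing $\ell(v_k)\le 8\mst(W)/k$ over $k$ proves the lemma.
\end{proof}

\end{document}
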